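# Optimal Transport of Parisi Measures: Quartic Gaps, Cube-Root Regularity and the Replicon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agliari, Barra, Ladiana, Lepre and Pallara recently read Guerra's interpolation as optimal transport. For the Sherrington–Kirkpatrick (SK) model they treated Dirac initial data, and found that transport between Dirac masses does not see the de Almeida–Thouless (AT) line. We determine the regularity of the transport map for arbitrary compactly supported data. The map is Hölder continuous of exponent $1/3$ in the quadratic Wasserstein distance, with explicit constants, at every temperature and field. This regularity detects the AT line. Inside the AT region, the local Lipschitz constant of the map is exactly the inverse of the replicon eigenvalue. Beyond the line, the exponent $1/3$ cannot be improved. The same modulus holds for every multi-species Ising model in zero field, convex or not, so its limiting free energy is a $C^{1,1/3}$ solution of the Hamilton–Jacobi equation. The bounds come from one quartic inequality, obtained by changing the clock of the Parisi martingale. We also improve the rate of the equal-mass approximation from $n^{-1}$ to $n^{-2}$, and to the exact order $n^{-4}$ in the spin-glass phase in a field.

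## 1. Introduction

### 1.1 Transport maps beyond Dirac data

The limiting free energy of a mean-field spin glass solves a Hamilton–Jacobi equation on a space of probability measures [M1, MP]. In [ABLLP], Guerra's bound is identified with the constraint in a dual Kantorovich problem, and the self-consistency equation with a transport map.

For the Curie–Weiss model, the singularities of this map are explicit. The magnetization is a Lipschitz function of the field above the critical temperature. It behaves like a cube root at the critical point, and it jumps below it. For the SK model, [ABLLP] shows that no caustic forms along Dirac masses. There the replicon eigenvalue appears as the second variation of a surrogate functional, and non-Dirac data are left as an open direction.

We ask how singular the transport can be on the whole Wasserstein space. The answer is that it is never worse than the Curie–Weiss map at its critical point, and that it is exactly this singular throughout the spin-glass phase.

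### 1.2 The Hopf–Lax problem on paths

Let $\mathcal Q$ be the set of bounded nondecreasing functions $y:(0,1)\to[0,\infty)$, identified when equal almost everywhere. These paths are the quantile functions of the compactly supported probability measures on $[0,\infty)$. The $L^2$ distance $\|y-y'\|$ is the Wasserstein distance $\mathcal W_2$ between their laws. The set $\mathcal Q_T=\{y\in\mathcal Q:y\le T\}$ is convex, and it is compact in $L^2$ by Helly's theorem.

We write $\int f(y)=\int_0^1f(y(u))\,du$ and $m_y(s)=|\{u:y(u)\le s\}|$. The *$\varepsilon$-mixture* of $y$ and $y'$ is the path with distribution function $(1-\varepsilon)m_y+\varepsilon m_{y'}$.

Fix a field $h\in\mathbb R$. For $y\in\mathcal Q$, let $\Phi$ solve the Parisi equation
$$
\partial_s\Phi+\tfrac12\big(\Phi_{aa}+m_y(s)\Phi_a^2\big)=0,\qquad \Phi(s,a)=\log(2\cosh a)-\tfrac s2\quad\text{for }s\ge\sup y .
$$
Then $\psi(y)=2\Phi(0,h)$ is the initial datum of [ABLLP, Section 6]. For $t>0$ and $x\in\mathcal Q$, put
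$$
J_{t,x}(y)=\psi(y)+\frac{\|y-x\|^2}{2t},\qquad U(t,x)=\inf_{y\in\mathcal Q}J_{t,x}(y).
$$
By [MP, Theorem 1.1], $U$ is the limiting enriched free energy of the SK model at inverse temperature $\sqrt t$, up to the affine normalization of [ABLLP, Remark 6.12]. Dirac data are the constant paths $x$, and the physical point is $x=0$. We call the minimizer $S_t(x)$ the *transport map*. The law of $S_t(0)/t$ is the Parisi measure.

### 1.3 Where the cube root enters

*(i) A universal modulus* (Theorem 3.2). For all $t>0$, $h\in\mathbb R$ and $x,x'\in\mathcal Q$,
$$
\|S_t(x)-S_t(x')\|\le 2t\,\|x-x'\|^{1/3}+2\|x-x'\| .
$$
The gap $J_{t,x}(y)-U(t,x)$ in the Kantorovich constraint controls the fourth power of the distance from $y$ to $S_t(x)$.

*(ii) The AT line as a threshold of regularity* (Theorem 4.1). If the replicon eigenvalue $\Lambda_{\rm AT}$ is positive, the local Lipschitz constant of $S_t$ at the physical point equals $1/\Lambda_{\rm AT}$. If it is negative, the best local Hölder exponent is exactly $1/3$.

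*(iii) Equal masses* (Theorem 4.2). The error $2t/(n+1)$ of [ABLLP, Theorem 6.11] is replaced by $O(n^{-2})$ for all Dirac data. At the physical point, beyond the AT line and in a nonzero field, the error has exact order $n^{-4}$.

*(iv) Non-convex models* (Theorem 5.2). For every multi-species Ising model in zero field, the gradient $-p$ of the limiting free energy satisfies
$$
\|p(t,x)-p(t,x')\|^3\le\tfrac83\|x-x'\| .
$$
The constant does not depend on the temperature, the interaction or the number of species.

### 1.4 Related literature and outline of results

*Uniqueness and differentiability.* Auffinger and Chen proved uniqueness of the Parisi measure [AC2]. For convex enriched models, uniqueness and Fréchet differentiability are proved in [CI, CIM1]. The closest work is that of Chen, Issa and Mourrat [CIM3]. They prove uniqueness of the optimizer in the Hopf formula for centered Ising spins without convexity of the interaction, through strict convexity of the dual of the initial datum. The uniqueness assertions below are therefore known. The theorems just cited are qualitative, and the stability estimates of [CM] for critical points concern high temperature. Our contribution is a modulus at all temperatures, with absolute constants and the optimal exponent.

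*Martingales.* Lemma 2.1 is a form, with remainder, of the representation behind Mourrat's un-inverted Parisi formula [M2], which builds on [AC2]. The lower bound in Lemma 2.2 is the convexity of [AC2]. The first-order condition in Lemma 3.1 extends that of [Ch, JT2] to general data. The new step is the change of clock in Proposition 2.4. It produces an Ising counterpart of the reciprocal-susceptibility term of Crisanti and Sommers [CS].

*Transport inequalities.* Lemma 2.3 is a half-line version of Rio's inequality [R], whose sharp constant $1/4$ is due to Bołbotowski and Bouchitté [BB]. Mixing laws and then rearranging them monotonically, as in Section 5, follows [CIM1, CIM3].

*Rates.* For approximations with free weights, the exponent $4$ was observed numerically at zero temperature by Oppermann and Schmidt [OS].

### 1.5 External inputs

Sections 2 and 3 use only the standard properties of the Parisi equation recalled in Section 2.1. Section 4 uses the following results of Lopatto, with $\Lambda_{\rm AT}$ and $w$ as defined there and $\Gamma$ as in Section 2.1.

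- **(L1)** If $h\ne0$ and $\Lambda_{\rm AT}>0$, the constant path $w$ satisfies $t\Gamma_w(s)\le s$ for $w\le s\le t$ [L1, Proposition 5.6].
- **(L2)** If $\Lambda_{\rm AT}<0$, the support of the Parisi measure is a nondegenerate interval. See [L2, Theorem 1.1] for $h=0$, and [L3, Theorem 1.1] together with [T] for $h\neq0$.
- **(L3)** If $h\ne0$ and $\Lambda_{\rm AT}<0$, the Parisi measure consists of two endpoint atoms and a density that is smooth and strictly positive on the closed interval [L3, Theorem 1.1].

Section 5 uses the Hopf formula of [CIM2] only to identify the function studied there with a free energy.

## 2. A Sum Rule for Martingales and a Quartic Inequality

### 2.1 The Parisi diffusion

We recall standard facts from [AC1, AC2, JT1]; see [L3, Section 2] for the present normalization. Let $y\in\mathcal Q_T$ and $m=m_y$.

The $a$-derivatives of $\Phi$ of order at least one are continuous. They are bounded by constants depending only on the order and on $T$. Moreover $0<\Phi_{aa}\le1$, and $\Phi(s,\cdot)-\log(2\cosh)$ is bounded. Hence $\Phi_a(s,\cdot)$ is a diffeomorphism onto $(-1,1)$.

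Let $dX=m\Phi_a(s,X)\,ds+dB$ with $X_0=h$, where $B$ is a Brownian motion. Let $M,C,A$ be $\Phi_a,\Phi_{aa},\Phi_{aaa}$ evaluated at $(s,X_s)$. Then
$$
dM=C\,dB,\qquad dC=-mC^2\,ds+A\,dB,\qquad dA=-3mCA\,ds+\Phi_{aaaa}\,dB. \tag{2.1}
$$
Define
$$
\Gamma(s)=\mathbb E M_s^2,\qquad \chi(s)=\mathbb EC_s,\qquad \mathcal I(s)=\int_0^s\Gamma,\qquad \mathcal I^*(r)=\sup_{s\ge0}\{rs-\mathcal I(s)\}.
$$
We add a subscript $y$ when needed, and a dot denotes $d/ds$.

By (2.1), $\dot\Gamma=\mathbb EC^2$ and $\dot\chi=-m\dot\Gamma$. Also $\ddot\Gamma=\mathbb E[A^2-2mC^3]$ almost everywhere. Since $\chi=1-\Gamma$ for $s\ge\sup y$, we obtain
$$
\chi(s)=1-\int\Gamma(s\vee y),\qquad 0<\chi^2\le\dot\Gamma\le\chi\le1-\Gamma . \tag{2.2}
$$
As $\chi$ is nonincreasing, integrating $\dot\Gamma\ge\chi^2$ gives
$$
s\,(1-\Gamma(s))^2\le1\qquad\text{for }s\ge\sup y. \tag{2.3}
$$
Thus $\Gamma$ is an increasing bijection from $[0,\infty)$ onto $[\Gamma(0),1)$. The function $\mathcal I$ is strictly convex, and $\mathcal I^*(\Gamma(s))=s\Gamma(s)-\mathcal I(s)$.

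Define $c(s,b)$ by $c(s,\Phi_a(s,a))=\Phi_{aa}(s,a)$, so that $C_s=c(s,M_s)$. Start the diffusion at any point $(s,a)$ with $s\le T$. By (2.1), $e^{\int mC}C$ and $e^{3\int mC}A$ are martingales, and $|A_T|\le2C_T$. Therefore
$$
|\partial_bc|=|\Phi_{aaa}|/\Phi_{aa}\le L:=2e^{2T}. \tag{2.4}
$$

### 2.2 The sum rule

Call $N$ *admissible on* $[0,T]$ if it is a continuous martingale with values in $(-1,1)$, with $N_0$ deterministic and $d\langle N\rangle=\sigma^2ds$ for some bounded $\sigma\ge0$. Let $\phi$ be the Legendre transform of $\log(2\cosh)$, and put
$$
\mathcal U_y(N)=2hN_0-2\,\mathbb E\phi(N_T)+\mathbb E\int_0^T\big(2\sigma_s+m_y(s)N_s^2-1\big)\,ds .
$$

**Lemma 2.1 (Sum rule along a martingale).** *Let $y\in\mathcal Q_T$ and let $N$ be admissible on $[0,T]$. The remainder $\mathcal D_y(N)=\psi(y)-\mathcal U_y(N)$ satisfies*
$$
\mathcal D_y(N)\ge(N_0-M_0)^2+\mathbb E\int_0^T\big(\sigma_s-c(s,N_s)\big)^2ds,\qquad \mathcal D_y(M)=0 .
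$$

*Proof.* Let $\Phi^*(s,b)=\sup_a\{ab-\Phi(s,a)\}$. This function is bounded on $[0,T]\times(-1,1)$, and $\Phi^*(T,\cdot)=\phi+T/2$. We have $\Phi^*_{bb}=1/c$ and, for almost every $s$, $\partial_s\Phi^*=\frac12(c+mb^2)$. So $\Phi^*+\frac12b^2\int_s^Tm$ is of class $C^{1,2}$, and Itô's formula applies to $\Phi^*$.

Stop $N$ when it leaves a compact subinterval of $(-1,1)$. Then remove the stopping, by bounded convergence on the left and monotone convergence on the right:
$$
2\,\mathbb E\Phi^*(T,N_T)-2\Phi^*(0,N_0)=\mathbb E\int_0^T\Big(c+mN^2+\frac{\sigma^2}{c}\Big)ds .
$$
Here $c=c(s,N_s)$. Since $c+\sigma^2/c=2\sigma+(\sigma-c)^2/c$, this reads
$$
\mathcal D_y(N)=2\big[\Phi(0,h)+\Phi^*(0,N_0)-hN_0\big]+\mathbb E\int_0^T\frac{(\sigma-c)^2}{c}\,ds .
$$
As a function of $N_0$, the bracket vanishes at $M_0$ together with its derivative. Its second derivative is $1/c\ge1$. Both claims follow. ∎

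For $y,y'\in\mathcal Q$, put
$$
\mathsf d(y,y')=\sup_{s\ge0}\Big|\int\big[(y-s)_+-(y'-s)_+\big]\Big|\le\|y-y'\|_{L^1}.
$$

**Lemma 2.2 (First variation with remainder).** *For every $T$ there is $K_T<\infty$ such that, for all $y,y'\in\mathcal Q_T$:*

*(a)* $\displaystyle 0\le\psi(y')-\psi(y)+\int\big[\mathcal I_y(y')-\mathcal I_y(y)\big]\le K_T\,\mathsf d(y,y')^2$;

*(b)* $\displaystyle|\Gamma_{y'}(0)-\Gamma_y(0)|+\int_0^T|\dot\Gamma_{y'}-\dot\Gamma_y|\,ds\le K_T\,\mathsf d(y,y')$.

*Proof.* Let $M',C'$ belong to $y'$, with the same Brownian motion. Put $\gamma=m_{y'}-m_y$, $\Delta=\Gamma_{y'}-\Gamma_y$ and $\mathcal D=\mathcal D_y(M')$. Let $R$ be the middle term in (a), and let $V$ be the left side of (b). By Fubini's theorem,
$$
R=\psi(y')-\psi(y)-\int_0^T\gamma\,\Gamma_y\,ds .
$$
Since $\mathcal U_{y'}(N)-\mathcal U_y(N)=\int_0^T\gamma\,\mathbb EN_s^2\,ds$, taking $N=M$ and then $N=M'$ gives
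$$
0\le\mathcal D_{y'}(M)=R=\int_0^T\gamma\Delta\,ds-\mathcal D .
$$
The function $s\mapsto\int_s^T\gamma$ is bounded by $\mathsf d=\mathsf d(y,y')$. An integration by parts therefore yields $0\le R\le\mathsf d\,V-\mathcal D$.

Now let
$$
e(s)=\mathbb E(M_s'-M_s)^2=(M_0'-M_0)^2+\int_0^s\mathbb E(C'-C)^2 .
$$
Insert $c(s,M'_s)$ between $C'_s$ and $C_s$. Lemma 2.1 and (2.4) give $e(s)\le2\mathcal D+2L^2\int_0^se$, so $e(T)\le2e^{2L^2T}\mathcal D$. Hence
$$
V\le2|M_0'-M_0|+2\int_0^T\mathbb E|C'-C|\,ds\le2\sqrt{(1+T)e(T)}\le\sqrt{K_T\mathcal D},
$$
with $K_T=8(1+T)e^{2L^2T}$. Together with $\mathcal D\le\mathsf d\,V$, this gives $V\le K_T\mathsf d$, and then $R\le K_T\mathsf d^2$. ∎

Since $0\le\Gamma\le1$, the lower bound in (a) shows that $\psi$ is $1$-Lipschitz in $L^1$.

### 2.3 Changing the clock

**Lemma 2.3 (Rio's inequality on a half-line).** *If $p,r\in\mathcal Q$ take values in $[\rho_0,\infty)$, then*
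$$
\tfrac14\|r-p\|^2\le\int_{\rho_0}^\infty\Big|\int\big[(r-\rho)_+-(p-\rho)_+\big]\Big|\,d\rho .
$$

*Proof.* Put $a=(r+p)/2$ and $b=(r-p)/2$. By monotonicity, $|b(u)-b(u')|\le|a(u)-a(u')|$. Also $|b|\le a-\rho_0$. So there is a $1$-Lipschitz function $g$ with $g(\rho_0)=0$ and $g(a)=b$. For each $u$,
$$
b^2=2b^2-b^2\le\int_{a-b}^{a+b}g(\rho)\,d\rho=\int_{\rho_0}^\infty g'(\rho)\big[(r-\rho)_+-(p-\rho)_+\big]\,d\rho .
$$
Integrate in $u$ and use $|g'|\le1$. ∎

Fix $y\in\mathcal Q$, with its functions $\Gamma,\chi,\mathcal I$. For any $z\in\mathcal Q$, define
$$
\chi^z(s)=1-\int\Gamma(s\vee z),\qquad \theta_z(s)=\int_0^s\Big(\frac{\chi}{\chi^z}\Big)^2 .
$$
The function $\chi^z$ is continuous, and $0<\chi^z\le1-\Gamma$. It equals $\chi$ for large $s$. So $\theta_z$ is a $C^1$ diffeomorphism of $[0,\infty)$.

**Proposition 2.4 (Quartic inequality).** *Let $y\in\mathcal Q$ and $p=\Gamma(y)$.*

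*(a) For $z\in\mathcal Q$, the paths $r=\Gamma(z)$ and $v=\theta_z(z)$ satisfy*
$$
\psi(v)+\langle r,v\rangle\ge\psi(y)+\int\mathcal I(y)+\int\mathcal I^*(r)+\tfrac3{16}\|r-p\|^4. \tag{2.5}
$$

*(b) Every $v\in\mathcal Q$ equals $\theta_z(z)$ for some $z\in\mathcal Q$.*

*Proof.* (a) Let $T\ge\sup y\vee\sup z$ and $\theta=\theta_z$. Define $N$ by $N_{\theta(s)}=M_s$. It is admissible on $[0,\theta(T)]$, with $\sigma_{\theta(s)}=C_s/\dot\theta(s)^{1/2}$. Also $m_v(\theta(s))=m_z(s)$. With $E_0=2hM_0-2\mathbb E\phi(M_T)$, Lemma 2.1 gives
$$
\psi(v)\ge E_0+\int_0^T\Big(2\chi\,\dot\theta^{1/2}+(m_z\Gamma-1)\,\dot\theta\Big)ds .
$$
By Fubini's theorem,
$$
\langle r,v\rangle=\int_0^T\dot\theta(s)\int_{\{z>s\}}\Gamma(z)\,du\,ds=\int_0^T\dot\theta\,\big(1-\chi^z-m_z\Gamma\big)\,ds .
$$
Adding the two displays,
$$
\psi(v)+\langle r,v\rangle\ge E_0+\int_0^T\big(2\chi\,\dot\theta^{1/2}-\chi^z\dot\theta\big)ds=E_0+\int_0^T\frac{\chi^2}{\chi^z}\,ds .
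$$
The clock $\theta_z$ was chosen to maximize this integrand. For $z=y$, the clock is the identity and equality holds. Subtracting that case, we get
$$
\psi(v)+\langle r,v\rangle-\psi(y)-\langle p,y\rangle\ge\int_0^T(\chi-\chi^z)\,ds+G,\qquad G=\int_0^T\frac{(\chi-\chi^z)^2}{\chi^z}\,ds .
$$
For $0\le a\le T$ we have $\int_0^T\Gamma(s\vee a)\,ds=\mathcal I^*(\Gamma(a))+\mathcal I(T)$. So the first term on the right is $\int\mathcal I^*(r)-\int\mathcal I^*(p)$. Since $\langle p,y\rangle=\int\mathcal I(y)+\int\mathcal I^*(p)$, it remains to bound $G$ from below.

Note that
$$
\chi(s)-\chi^z(s)=\int\big[(r-\Gamma(s))_+-(p-\Gamma(s))_+\big].
$$
Apply Lemma 2.3 with $\rho_0=\Gamma(0)$, substitute $\rho=\Gamma(s)$, and use the Cauchy–Schwarz inequality:
$$
\tfrac1{16}\|r-p\|^4\le\Big(\int_0^T|\chi-\chi^z|\,\dot\Gamma\,ds\Big)^2\le G\int_0^T\chi^z\,\dot\Gamma^2\,ds .
$$
By (2.2), the last integral is at most $\int_0^T(1-\Gamma)^2\dot\Gamma\,ds\le1/3$. This proves (2.5).

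(b) Let $\kappa=\chi(\sup y)>0$. On $[0,\sup y]$ we have $\chi/\chi^z\ge\kappa$. Beyond that interval, $\chi=1-\Gamma\ge\chi^z$. Thus $\dot\theta_z\ge\kappa^2$ for every $z$. With $R=\kappa^{-2}\sup v$, the map $z\mapsto\theta_z^{-1}(v)$ therefore sends $\mathcal Q_R$ into itself.

For $z,z'\in\mathcal Q_R$ we have $|\chi^z-\chi^{z'}|\le\|z-z'\|$, and $\chi^z\ge1-\Gamma(R)$ on $[0,R]$. So $\theta_z$ depends continuously on $z$, uniformly on $[0,R]$. Moreover,
$$
|\theta_z^{-1}(v)-\theta_{z'}^{-1}(v)|\le\kappa^{-2}\sup_{[0,R]}|\theta_z-\theta_{z'}| .
$$
The map is thus continuous, and Schauder's theorem gives a fixed point. ∎

## 3. The Sherrington–Kirkpatrick Model at General Data

**Lemma 3.1 (Minimizers).** *Let $t>0$ and $x\in\mathcal Q$. The functional $J_{t,x}$ has a minimizer. Every minimizer $y$ has the following properties.*

*(a) For almost every $u$, the value $y(u)$ minimizes over $s\ge0$ the function*
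$$
g_u(s)=\frac{(s-x(u))^2}{2t}-\mathcal I_y(s).
$$

*(b) $y=x+t\,\Gamma_y(y)$.*

*(c) If $x$ is constant and $v\in\mathcal Q$ takes its values in the support of the law of $y$, then*
$$
J_{t,x}(v)-U(t,x)\le K_{x+t}\,\mathsf d(y,v)^2 .
$$

*Proof.* Replacing $y$ by $y\wedge(x+t)$ raises $\psi$ by at most $\int(y-x-t)_+$. It lowers the quadratic cost by at least as much. Existence then follows by compactness.

Let $y$ be a minimizer, let $v\in\mathcal Q$, and let $y^\varepsilon$ be the $\varepsilon$-mixture of $y$ and $v$. Mixing couplings gives
$$
\|y^\varepsilon-x\|^2\le(1-\varepsilon)\|y-x\|^2+\varepsilon\|v-x\|^2 .
$$
Also $\mathsf d(y,y^\varepsilon)=\varepsilon\,\mathsf d(y,v)$. By Lemma 2.2(a),
$$
0\le J_{t,x}(y^\varepsilon)-J_{t,x}(y)\le\varepsilon\int_0^1\big[g_u(v(u))-g_u(y(u))\big]du+O(\varepsilon^2).
$$
So the integral is nonnegative for every $v\in\mathcal Q$.

The function $g_u$ is coercive and $\dot g_u(0)\le0$. Hence each of its minimizers solves $s=x(u)+t\Gamma_y(s)$. Its largest minimizer is bounded and nondecreasing in $u$, and taking it as $v$ proves (a) and (b).

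In (c), $g_u$ does not depend on $u$. By continuity it equals its minimum on the whole support, so Lemma 2.2(a) gives the bound. ∎

**Theorem 3.2 (Cube-root regularity of the transport).** *Let $t>0$ and $h\in\mathbb R$. For each $x\in\mathcal Q$, the functional $J_{t,x}$ has a unique minimizer $S_t(x)$. Let $x,x'\in\mathcal Q$ and $\delta=\|x-x'\|$. Write $S_t(x)=x+tp$ and $S_t(x')=x'+tp'$.*

*(a) (Kantorovich gap.) If $v\in\mathcal Q$ and $E=J_{t,x}(v)-U(t,x)$, then*
$$
\|v-S_t(x)\|\le2tE^{1/4}+\sqrt{2tE}.
$$

*(b) (Potential.)*
$$
-\delta^{4/3}\le U(t,x')-U(t,x)+\langle p,x'-x\rangle\le\frac{\delta^2}{2t}.
$$

*(c) (Map.)*
$$
\|p-p'\|\le2\delta^{1/3}+\frac\delta t,\qquad\|S_t(x)-S_t(x')\|\le2t\,\delta^{1/3}+2\delta .
$$

*Proof.* Let $y=x+tp$ be any minimizer of $J_{t,x}$, so that $p=\Gamma_y(y)$. Let $v\in\mathcal Q$. By Proposition 2.4, there is $r\in\mathcal Q$ for which (2.5) holds.

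Test the supremum defining $\mathcal I^*(r)$ at $s=x+tr$, and then use Lemma 3.1(a):
$$
\int\mathcal I^*(r)\ge\langle r,x+tr\rangle-\int\mathcal I(x+tr)\ge\langle r,x\rangle+\frac t2\|r\|^2+\frac{\|y-x\|^2}{2t}-\int\mathcal I(y).
$$
Insert this in (2.5), and use the identity
$$
\frac{\|v-x'\|^2}{2t}=\langle r,v-x'\rangle-\frac t2\|r\|^2+\frac{\|v-x'-tr\|^2}{2t}.
$$
We obtain
$$
J_{t,x'}(v)\ge U(t,x)-\langle r,x'-x\rangle+\frac3{16}\|r-p\|^4+\frac{\|v-x'-tr\|^2}{2t}. \tag{3.1}
$$

(a) Take $x'=x$ in (3.1), and write $v-y=t(r-p)+(v-x-tr)$. This gives (a) with $y$ in place of $S_t(x)$. The case $E=0$ gives uniqueness.

(b) The upper bound is the inequality $U(t,x')\le J_{t,x'}(y)$. The lower bound follows from (3.1) and Young's inequality
$$
\delta d-\tfrac3{16}d^4\le\tfrac34\big(\tfrac43\big)^{1/3}\delta^{4/3}\le\delta^{4/3}\qquad(d\ge0). \tag{3.2}
$$

(c) Apply (3.1) with $v=S_t(x')$, obtaining a path $r_1$. Apply it again with $x$ and $x'$ exchanged, obtaining $r_2$. Put
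$$
d_1=\|r_1-p\|,\quad e_1=\|r_1-p'\|,\quad d_2=\|r_2-p'\|,\quad e_2=\|r_2-p\|,
$$
and let $\Sigma$ be the sum of these four numbers. The triangle inequality gives $\|r_1-r_2\|\le\Sigma/2$ and $\|p-p'\|\le\Sigma/2$. Adding the two instances of (3.1),
$$
\sum_{i=1}^2\Big(\frac3{16}d_i^4+\frac t2e_i^2\Big)\le\langle r_1-r_2,x'-x\rangle\le\frac{\delta\Sigma}2 .
$$
By (3.2) and $\frac t2e^2\ge\delta e-\frac{\delta^2}{2t}$, the left side is at least $\delta\Sigma-2\delta^{4/3}-\delta^2/t$. Hence $\Sigma/2\le2\delta^{1/3}+\delta/t$ when $\delta>0$, which proves (c). ∎

**Remark 3.3 (The dual certificate).** We have $U(t,x)-\psi(y)\le\|x-y\|^2/(2t)$, with equality exactly when $y=S_t(x)$. Let $\Pi$ be a probability measure on $\mathcal Q_T$. Integrating against couplings shows that $S_t$ gives the unique optimal coupling of $\Pi$ with its image. The map is injective, with inverse the cavity map $y\mapsto y-t\Gamma_y(y)$. This is the SK counterpart of the Curie–Weiss certificate in [ABLLP, Theorem 3.4], and it holds for every $t$.

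## 4. The de Almeida–Thouless Line as a Threshold of Regularity

### 4.1 The local exponent

Let $Z$ be a standard Gaussian variable. For $h\ne0$, let $w$ be the unique solution of $w=t\,\mathbb E\tanh^2(h+\sqrt wZ)$. For $h=0$, let $w=0$. The replicon eigenvalue is
$$
\Lambda_{\rm AT}=1-t\,\mathbb E\,\mathrm{sech}^4(h+\sqrt wZ).
$$
It is continuous in $t$. For $\alpha>0$, define the local Hölder constant at the physical point by
$$
H_\alpha=\lim_{\varepsilon\downarrow0}\ \sup\Big\{\frac{\|S_t(x)-S_t(x')\|}{\|x-x'\|^\alpha}:\ x,x'\in\mathcal Q_\varepsilon,\ x\ne x'\Big\}.
$$

**Theorem 4.1 (Regularity detects the AT line).** *Let $t>0$ and $h\in\mathbb R$.*

*(a) If $\Lambda_{\rm AT}>0$, then $H_1=1/\Lambda_{\rm AT}$.*

*(b) If $\Lambda_{\rm AT}<0$, then $0<H_{1/3}\le2t$. Consequently $H_\alpha=\infty$ for every $\alpha>1/3$.*

*Proof.* (a) Write $\Lambda=\Lambda_{\rm AT}$ and $g(s)=s^2/(2t)-\mathcal I_w(s)$. Then $\dot g(w)=0$ and $t\ddot g(w)=\Lambda$.

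On $[0,w]$, the function $\dot\Gamma_w$ is nondecreasing, because $m_w=0$ below $w$. So $g$ is strictly convex on $[0,w+\eta]$ for small $\eta>0$. Also $g$ is nondecreasing on $[w,\infty)$. For $h\ne0$ this follows from (L1) and $\Gamma_w\le1$. For $h=0$ it follows from $\Gamma_w(s)\le s$ and $t<1$. Thus $w$ is the only minimizer of $g$, and Lemma 2.2(a) gives $S_t(0)=w$.

Fix $\kappa\in(0,\Lambda)$. Choose a compact interval $I$ that is a neighbourhood of $w$ in $[0,\infty)$ and on which $|1-t\dot\Gamma_w-\Lambda|\le\kappa/2$.

Let $x\in\mathcal Q_\varepsilon$ and $y=S_t(x)$. As $\varepsilon\to0$, Theorem 3.2 gives $y\to w$ in $L^2$, uniformly in $x$. By Lemma 2.2(b) and the uniform bound on $\ddot\Gamma$, we have $\Gamma_y\to\Gamma_w$ in $C^1([0,t+1])$. The functions $g_u$ of Lemma 3.1 therefore converge to $g$, uniformly on $[0,t+1]$ and in $u$. So, for small $\varepsilon$,
$$
y\in I\ \text{ a.e.},\qquad|1-t\dot\Gamma_y-\Lambda|\le\kappa\ \text{ on }I. \tag{4.1}
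$$

Take $x,x'\in\mathcal Q_\varepsilon$, with minimizers $y=x+tp$ and $y'=x'+tp'$. Lemma 2.2(a) and (4.1) give
$$
\psi(y')\ge\psi(y)-\langle p,y'-y\rangle-\frac{1-\Lambda+\kappa}{2t}\|y'-y\|^2 .
$$
Adding the symmetric inequality yields $(\Lambda-\kappa)\|y'-y\|^2\le\langle x'-x,y'-y\rangle$. Hence $H_1\le1/(\Lambda-\kappa)$.

For the reverse bound, the identity $x=y-t\Gamma_y(y)$ and (4.1) give
$$
(\Lambda-\kappa)|y(u)-y(u')|\le|x(u)-x(u')|\le(\Lambda+\kappa)|y(u)-y(u')| .
$$
In particular, constant data have constant minimizers. Take $x$ nonconstant, and let $x'$ be the constant $\int x$. Then
$$
\|y-y'\|^2\ge\operatorname{Var}y\ge\frac{\operatorname{Var}x}{(\Lambda+\kappa)^2}=\frac{\|x-x'\|^2}{(\Lambda+\kappa)^2}.
$$
Letting $\kappa\to0$ proves (a).

(b) The upper bound follows from Theorem 3.2(c). For the lower bound, we slide the Parisi measure of a slightly lower temperature back along its characteristic. We then compare it with a discretization.

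*Step 1: moving along a characteristic.* For small $\varepsilon>0$, put $\tau=t+\varepsilon$, $y=S_\tau(0)$, $p=y/\tau$ and $x=\varepsilon p\in\mathcal Q_\varepsilon$. For every $v\in\mathcal Q$,
$$
J_{\tau,0}(v)\le J_{t,x}(v)+\frac{\|x\|^2}{2\varepsilon},
$$
with equality for $v=y$. Hence
$$
S_t(x)=y=x+tp,\qquad U(t,x)=U(\tau,0)-\frac\varepsilon2\|p\|^2. \tag{4.2}
$$
By Theorem 3.2(c), the law $\nu_\varepsilon$ of $y$ converges as $\varepsilon\to0$ to the law $\nu_0$ of $S_t(0)$.

*Step 2: a diffuse part.* By (L2), the supports of $\nu_0$ and of $\nu_\varepsilon$, for small $\varepsilon$, are nondegenerate intervals. Fix a nondegenerate compact interval $I$ in the interior of $\operatorname{supp}\nu_0$. For small $\varepsilon$, it lies in the interior of $\operatorname{supp}\nu_\varepsilon$, and $\nu_\varepsilon(I)\ge\mu>0$ with $\mu$ independent of $\varepsilon$.

On that interior, Lemma 3.1(b) gives $\tau\Gamma_y(s)=s$. As in [AC1], $\ddot\Gamma_y=0$ then implies
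$$
m_y=\frac{\mathbb EA^2}{2\,\mathbb EC^3},\qquad\mathbb EC^3\ge(\mathbb EC^2)^{3/2}=\tau^{-3/2}.
$$
By (2.1), the numerator and denominator are Lipschitz in $s$, uniformly for small $\varepsilon$. So $\nu_\varepsilon$ has a density on $I$ bounded by a constant $\ell$ independent of $\varepsilon$.

*Step 3: a discretization.* Divide $I$ into $n$ equal intervals, with $\nu_\varepsilon$-masses $\mu_1,\dots,\mu_n$. Collapse the mass of each interval to its barycenter, and let $v$ be the resulting path.

The function $(\,\cdot-s)_+$ is affine on all but at most one of these intervals, so $\mathsf d(y,v)\le\ell|I|^2/n^2$. A measure of mass $\mu_j$ and density at most $\ell$ has second moment at least $\mu_j^3/(12\ell^2)$ about any point. Since $\sum_j\mu_j^3\ge\mu^3/n^2$,
$$
\frac{\mu^3}{12\ell^2n^2}\le\|v-y\|^2\le\frac{|I|^2}{n^2}.
$$
Put $r=v/\tau$. By Lemma 3.1(c), there are positive constants $c_1,c_2,c_3$, independent of $n$ and of small $\varepsilon$, such that
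$$
J_{\tau,0}(v)-U(\tau,0)\le c_1n^{-4},\qquad c_2n^{-2}\le\|r-p\|^2\le c_3n^{-2}. \tag{4.3}
$$

*Step 4: two nearby data.* Choose $\varepsilon=4c_1/(c_2n^2)$, with $n$ large, and put $x'=\varepsilon r\in\mathcal Q_\varepsilon$. Then $\delta=\|x'-x\|$ satisfies $0<\delta\le c_4n^{-3}$ for a constant $c_4$. Moreover,
$$
U(t,x')\le J_{t,x'}(v)=J_{\tau,0}(v)-\frac\varepsilon2\|r\|^2 .
$$
By (4.2) and (4.3),
$$
U(t,x')-U(t,x)+\langle p,x'-x\rangle\le c_1n^{-4}-\frac\varepsilon2\|r-p\|^2\le-c_1n^{-4}.
$$
Write $S_t(x')=x'+tp'$. Apply the upper bound of Theorem 3.2(b) with $x$ and $x'$ exchanged. It shows that the left side is at least $-\delta\|p'-p\|-\delta^2/(2t)$. Since $n^{-4}\ge(\delta/c_4)^{4/3}$,
$$
\|S_t(x')-S_t(x)\|\ge t\|p'-p\|-\delta\ge t\,c_1c_4^{-4/3}\,\delta^{1/3}-\tfrac32\delta .
$$
Letting $n\to\infty$ gives $H_{1/3}>0$. ∎

Part (a) expresses the replicon through the exact transport map. The lower bound comes from comparing a spread-out datum with the Dirac mass at its barycenter, which is the splitting direction of [ABLLP, Section 5].

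### 4.2 Equal masses

Let $x\ge0$ be constant. As in [ABLLP, Theorem 6.11], let $V_n$ be the infimum of $J_{t,x}$ over measures on $[x,x+t]$ with $n+1$ atoms of equal mass, repetitions allowed.

**Theorem 4.2 (Rates for equal masses).**

*(a) For all $t>0$, $x\ge0$ and $h\in\mathbb R$,*
$$
0\le V_n-U(t,x)\le\frac{K_{x+t}\,t^2}{(n+1)^2}.
$$

*(b) If $x=0$, $h\ne0$ and $\Lambda_{\rm AT}<0$, there are positive constants $c_1,c_2$ such that $c_1n^{-4}\le V_n-U(t,0)\le c_2n^{-4}$ for all large $n$.*

*Proof.* Let $y=S_t(x)$, taken left-continuous and extended to $(0,1]$. Divide $(0,1]$ into $n+1$ equal cells.

(a) On each cell, let $v$ be the value of $y$ at the right endpoint. The values of $v$ lie in the support of the law of $y$. A telescoping sum gives $\mathsf d(y,v)\le\|y-v\|_{L^1}\le t/(n+1)$. Now apply Lemma 3.1(c).

(b) By (L3), $y$ is Lipschitz, and its slope is bounded below on some interval. Let $v$ be the average of $y$ on each cell. Its values lie in the support, which is an interval. For each $s$, at most one cell contributes to $\int[(y-s)_+-(v-s)_+]$. So $\mathsf d(y,v)=O(n^{-2})$, and Lemma 3.1(c) gives the upper bound.

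The lower bound on the slope shows that every path constant on the cells is at distance at least a constant multiple of $1/n$ from $y$. Theorem 3.2(a) then gives the lower bound. ∎

## 5. Multi-Species Models without Convexity

In this section $h=0$. Consider $D$ species with proportions $\lambda_d>0$ summing to $1$. Let $\xi$ be an everywhere convergent power series on $\mathbb R^D$ with nonnegative coefficients. We do not assume that $\xi$ is convex, so the bipartite model $\xi(r)=r_1r_2$ is included. On $\mathcal Q^D$ we use the scalar product $\langle x,p\rangle=\sum_d\lambda_d\langle x_d,p_d\rangle$ and its norm.

For a scalar path $p$, put $\Psi(p)=\sup_{y\in\mathcal Q}\{\psi(y)+\langle p,y\rangle\}$. For $t\ge0$ and $x,p\in\mathcal Q^D$, put
$$
\mathcal H_{t,x}(p)=\sum_d\lambda_d\Psi(p_d)-\langle x,p\rangle-t\int\xi(p),\qquad W(t,x)=\inf_{p\in\mathcal Q^D}\mathcal H_{t,x}(p).
$$
By [CIM2, Theorem 1.1], the enriched free energy of the corresponding Ising model converges to a function $f$ given by the Hopf formula. In our variables, that formula reads
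$$
W(t,x)=2\log2-2f(t,x/2).
$$
Their covariance function $\tilde\xi$ is related to ours by $\xi(r)=2\tilde\xi(\lambda_1r_1,\dots,\lambda_Dr_D)$.

The function $\Psi$ is nondecreasing and lower semicontinuous in $L^2$. It satisfies $\Psi\ge\psi(0)=\Psi(0)$. If $\sup p>1$, then $\Psi(p)=\infty$. To see this, test with large multiples of $\mathbf 1_{\{p>1\}}$ and use $\psi(y)\ge\psi(0)-\int y$. So $\mathcal H_{t,x}$ attains its minimum, in the compact set $\mathcal Q_1^D$.

**Proposition 5.1 (Uniform convexity along mixtures).** *Let $p,p'\in\mathcal Q_1$ and $0<\varepsilon<1$, and let $\bar p$ be their $\varepsilon$-mixture. Then*
$$
\Psi(\bar p)+\tfrac3{16}\,\varepsilon\,\|p'-\bar p\|^4\le(1-\varepsilon)\Psi(p)+\varepsilon\Psi(p').
$$

*Proof.* Truncation at a level below $1$ commutes with mixing. By monotonicity and lower semicontinuity of $\Psi$, we may therefore assume that $\sup p<1$ and $\sup p'<1$.

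Put $T_0=(1-\sup\bar p)^{-2}$ and take $T>T_0$. Let $y$ maximize $\psi+\langle\bar p,\cdot\rangle$ over $\mathcal Q_T$. By the lower bound in Lemma 2.2(a), $y$ also maximizes $v\mapsto\int[\bar p\,v-\mathcal I_y(v)]$ over $\mathcal Q_T$. Since $h=0$, we have $\Gamma_y(0)=0$. Pointwise maximization thus gives $y=T\wedge\Gamma_y^{-1}(\bar p)$.

It follows that $\Gamma_y(\sup y)\le\sup\bar p$, and (2.3) gives $\sup y\le T_0$. So $\Gamma_y(y)=\bar p$, and the maximum does not depend on $T>T_0$. Hence
$$
\Psi(\bar p)=\psi(y)+\langle\bar p,y\rangle=\psi(y)+\int\mathcal I_y(y)+\int\mathcal I_y^*(\bar p).
$$
For $r\in\{p,p'\}$, Proposition 2.4(a) with $z=\Gamma_y^{-1}(r)$ now gives
$$
\Psi(r)\ge\Psi(\bar p)+\int\mathcal I_y^*(r)-\int\mathcal I_y^*(\bar p)+\tfrac3{16}\|r-\bar p\|^4 .
$$
Average these two inequalities with weights $1-\varepsilon$ and $\varepsilon$. The terms containing $\mathcal I_y^*$ cancel. ∎

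**Theorem 5.2 (Cube-root regularity without convexity).** *For $t\ge0$ and $x\in\mathcal Q^D$, the functional $\mathcal H_{t,x}$ has a unique minimizer $p=p(t,x)$.*

*(a) For every $r\in\mathcal Q^D$,*
$$
\mathcal H_{t,x}(r)-W(t,x)\ge\tfrac3{16}\|r-p\|^4 .
$$

*(b) Let $L_\xi$ be the Lipschitz constant of $\xi$ on $[0,1]^D$ for the norm $(\sum_d\lambda_dr_d^2)^{1/2}$. Then*
$$
\|p(t,x)-p(t',x')\|^3\le\tfrac83\big(\|x-x'\|+L_\xi|t-t'|\big).
$$

*(c) $W$ is Fréchet differentiable relative to $[0,\infty)\times\mathcal Q^D$, with $\nabla_xW=-p$. At every point,*
$$
\partial_tW+\int\xi(-\nabla_xW)=0 .
$$

*Proof.* (a) Let $p$ be any minimizer. We may assume $r\in\mathcal Q_1^D$. Let $\bar p_d$ be the $\varepsilon$-mixture of $p_d$ and $r_d$.

For nonnegative random variables $Z_i$,
$$
\mathbb E\prod_iZ_i=\int\mathbb P(Z_i>a_i\text{ for all }i)\,da\le\int\min_i\mathbb P(Z_i>a_i)\,da,
$$
with equality when the variables are comonotone. Apply this to each monomial of $\sum_d\lambda_dx_dp_d+t\xi(p)$, under the mixture of the joint laws of $(x,p)$ and $(x,r)$. We get
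$$
\langle x,\bar p\rangle+t\int\xi(\bar p)\ge(1-\varepsilon)\Big[\langle x,p\rangle+t\int\xi(p)\Big]+\varepsilon\Big[\langle x,r\rangle+t\int\xi(r)\Big].
$$
Together with Proposition 5.1, this gives
$$
W(t,x)\le\mathcal H_{t,x}(\bar p)\le(1-\varepsilon)W(t,x)+\varepsilon\mathcal H_{t,x}(r)-\tfrac3{16}\,\varepsilon\sum_d\lambda_d\|r_d-\bar p_d\|^4 .
$$
Subtract $W(t,x)$, divide by $\varepsilon$ and let $\varepsilon\to0$, so that $\bar p\to p$. Jensen's inequality gives $\sum_d\lambda_d\|r_d-p_d\|^4\ge\|r-p\|^4$. This proves (a), and with it uniqueness.

(b) Let $p'=p(t',x')$. Adding (a) at $(t,x)$ and at $(t',x')$ gives
$$
\tfrac38\|p'-p\|^4\le\langle x'-x,p'-p\rangle+(t'-t)\int\big[\xi(p')-\xi(p)\big].
$$
Now apply the Cauchy–Schwarz inequality.

(c) The difference $W(t',x')-W(t,x)$ lies between the two values of
$$
-\langle r,x'-x\rangle-(t'-t)\int\xi(r)
$$
at $r=p'$ and at $r=p$. By (b), these values differ by $O\big((\|x-x'\|+|t-t'|)^{4/3}\big)$. ∎

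For $D=1$ and $\xi(r)=r^2/2$, the Hopf and Hopf–Lax formulas agree [CIM3, Theorem 2.6], so $W=U$. Theorem 4.1(b) then shows that the exponent in Theorem 5.2(b) is optimal.

## 6. Conclusions and Outlook

Running the Parisi martingale on a different clock turns the gap in the Kantorovich constraint into a weighted square of a difference of susceptibilities. Rio's inequality converts that square into the fourth power of a Wasserstein distance. The transport map is therefore Hölder continuous of exponent $1/3$, with constants that do not depend on the field. For the SK model, its Lipschitz constant diverges as $1/\Lambda_{\rm AT}$ on approaching the AT line, and the cube-root singularity persists everywhere beyond it.

We leave three questions open.

- *On the line.* When $\Lambda_{\rm AT}=0$, Theorem 3.2 shows that the exponent is at least $1/3$. We have not determined its value.
- *Non-convex models in a field.* Proposition 2.4 holds for every $h$, but Section 5 needs the Hopf formula, which can fail in a strong field [CIM2].
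- *Other critical points.* Our results concern minimizers. They do not rule out further solutions of the self-consistency equation $y=x+t\Gamma_y(y)$.
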